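\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mr}{\mathrm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
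\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The symplectic potential of dormant opers]{The symplectic potential of the space \\ of dormant opers \\ on pointed stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dormant indigenous bundle identifies the moduli stack of curves with an indigenous bundle with the cotangent bundle of the moduli stack of curves. Y.~Wakabayashi proved that, over the ordinary locus in characteristic $p$, this identification is symplectic. We prove that it also matches the primitives of the two symplectic forms: a canonical Chern--Simons class, which is a $1$-form defined modulo the forms $du/u$, is carried to the Liouville form. The result holds for pointed stable curves, in characteristic $p^N$ for every $N$, and for opers under every simple adjoint group with Coxeter number less than $p$. It requires no ordinariness, and the base may be nonreduced. In characteristic $p$, for smooth curves over a smooth base, dormancy may be weakened to nilpotence. As an application, we obtain a Frobenius-constant quantization of the whole moduli stack of smooth curves with an indigenous bundle.
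\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
The subject of the present paper is the symplectic geometry of opers in positive characteristic. The basic case is that of $\mr{PGL}_2$-opers, or indigenous bundles, which are the algebraic form of projective structures on a Riemann surface. On a fixed curve they form an affine space under the quadratic differentials. The moduli stack $\mfS_g$ of curves of genus $g$ with an indigenous bundle is therefore a torsor under the cotangent bundle $T^\vee\mfM_g$, and each local section of $\mfS_g\to\mfM_g$ extends to a local isomorphism
\[
\Psi: T^\vee\mfM_g\xrightarrow{\ \sim\ }\mfS_g .
\]
The source carries the Liouville form $\lambda$ and the symplectic form $\omega^{\mr{can}}=d\lambda$. The target carries Goldman's symplectic form $\omega^{\mr{PGL}}$ (cf.~\cite{Go}). One would like to know how these structures compare when the section has a geometric origin.

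\subsection{}
Over $\mathbb{C}$, the sections given by the Bers, Schottky and Earle uniformizations make $\Psi$ symplectic up to a constant. This is due to S.~Kawai, P.~Ar\'es-Gastesi, I.~Biswas and B.~Loustau (cf.~\cite{Ka}; \cite{AGBi}; \cite{Los}). A.~Sanders extended the comparison to $G$-opers (cf.~\cite{Sa}).

In characteristic $p>2$, natural multivalued sections are provided by the \emph{dormant} indigenous bundles of S.~Mochizuki, those with zero $p$-curvature (cf.~\cite{Mzk2}). Y.~Wakabayashi proved in \cite[Theorem A]{Wak1} that
\begin{equation}\label{eW}
\Psi^*(\omega^{\mr{PGL}})=\omega^{\mr{can}}
\end{equation}
over the ordinary dormant locus, that is, where the stack of dormant indigenous bundles is \'etale over $\mfM_g$. For $p>3$ he later proved the analogous $p$-adic statement for the canonical liftings of ordinary nilpotent indigenous bundles (cf.~\cite{Wak2}). Both results concern smooth unpointed curves and the group $\mr{PGL}_2$. Dormant opers have since been studied for general groups on pointed stable curves (cf.~\cite{Wak3}) and in characteristic $p^N$ (cf.~\cite{Wak4}).

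\subsection{}
Our aim is twofold. First, we extend (\ref{eW}) to these settings and remove ordinariness. Second, we integrate it.

Equality (\ref{eW}) says that a certain $1$-form attached to the dormant section is closed. In the complex theory one knows more, namely a potential. For instance, the Fuchsian accessory parameters are the derivatives of the Liouville action (cf.~\cite{ZT}). In characteristic $p$ a closed form need not have a potential, even locally. We show that the form attached to a dormant oper always has a multiplicative one: it is locally of the form $du/u$.

\subsection{}
We now state the results. Let $k$ be an algebraically closed field of characteristic $p>2$, let $N\ge1$, and put $R:=W_N(k)$. Let $G$ be a split simple adjoint group over $R$ with Coxeter number $h<p$. A \emph{base} is a scheme $S$ of finite type over $R$ together with an $r$-pointed stable curve $X/S$ of genus $g$, where $2g-2+r>0$. Differential forms on $S$ are taken with respect to its canonical log structure $M_S$. We write
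\[
\mcL_S:=\dlog(M_S^{\mr{gp}})\subseteq\Omega_S
\]
and call its sections \emph{dlog forms}. If $X/S$ is smooth, they are the forms that are \'etale locally $du/u$ for a unit $u$.

Fix radii $\rho$ at the marked points (cf.~\S\,\ref{sRad}). A $G$-oper $\mcE$ of radii $\rho$ on $X/S$ determines a Goldman $2$-form $\omega(\mcE)$ on $S$. By a residue formula that does not involve Frobenius, we construct its \emph{Chern--Simons class}
\[
\vartheta(\mcE)\in\Gamma(S,\Omega_S/\mcL_S),\qquad d\vartheta(\mcE)=\omega(\mcE)
\]
(cf.~Proposition \ref{pGlob}). The difference of two such opers has a quadratic part $q(\mcE,\mcE_0)$, which is an $S$-point of the logarithmic cotangent bundle $T^\vee\Mbar_{g,r}$. We write $\lambda(q)$ for the pull-back of the Liouville form along such a point $q$.

For $G=\mr{PGL}_2$, the opers of radii $\rho$ form a $T^\vee\Mbar_{g,r}$-torsor $\mfS^\rho_{g,r}$ over $\Mbar_{g,r}$. We denote by $\vartheta^{\mr{PGL}}$ and $\omega^{\mr{PGL}}$ the class and the $2$-form of the universal oper.

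\begin{intthm}\label{tA}
Let $S$ be any base and let $\mcE_0$ be a dormant $G$-oper of radii $\rho$ on $X/S$ (cf.~Definition \ref{dDorm}).
\begin{itemize}
\item[(i)] We have $\vartheta(\mcE_0)=0$. For every $G$-oper $\mcE$ of radii $\rho$ on $X/S$,
\[
\vartheta(\mcE)=\lambda(q(\mcE,\mcE_0))\bmod\mcL_S,\qquad
\omega(\mcE)=d\lambda(q(\mcE,\mcE_0)).
\]
\item[(ii)] If $G=\mr{PGL}_2$, the isomorphism of torsors
\[
\Psi:T^\vee\Mbar_{g,r}\times_{\Mbar_{g,r}}S\xrightarrow{\ \sim\ }\mfS^\rho_{g,r}\times_{\Mbar_{g,r}}S
\]
that sends the zero section to $\mcE_0$ satisfies
\[
\Psi^*(\vartheta^{\mr{PGL}})=\lambda\bmod\mcL,\qquad
\Psi^*(\omega^{\mr{PGL}})=\omega^{\mr{can}} .
\]
\end{itemize}
\end{intthm}

Equality (\ref{eW}) is the last formula for $N=1$, $r=0$ and $S$ \'etale over $\mfM_g$. The formula before it is stronger even in that case. It shows that the difference of two dormant indigenous bundles, viewed as a $1$-form on the moduli space, is a dlog form. Dlog forms cannot be replaced here by exact forms (cf.~Remark \ref{rSharp}). For $N>1$, the theorem applies to the canonical diagonal liftings of \cite[Theorem D]{Wak4}, and it shows that they give symplectic isomorphisms in characteristic $p^N$.

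In characteristic $p$ the hypothesis on the $p$-curvature can also be relaxed.

\begin{intthm}\label{tB}
Suppose that $N=1$, that $S$ is smooth over $k$, and that $X/S$ is smooth. Then the conclusions of Theorem \ref{tA} hold for every $G$-oper $\mcE_0$ of radii $\rho$ with nilpotent $p$-curvature.
\end{intthm}

This contains the reduction modulo $p$ of the main theorem of \cite{Wak2}, extends it to $p=3$, and removes ordinariness from it. We do not treat the $p$-adic statement of \cite{Wak2}.

Finally, \cite{Wak1} uses (\ref{eW}) to quantize the pull-back of $\mfS_g$ to the ordinary dormant locus. We show that, after its Frobenius-constant structure is rescaled, this quantization descends and extends to all of $\mfS_g$ (cf.~Corollary \ref{cQ}).

\subsection{}
The class $\vartheta$ is modelled on a known object. In characteristic zero, a family of flat bundles gives a line bundle with connection on the base (cf.~S.~Bloch and H.~Esnault \cite{BE}). Families of projective structures correspond in this way to connections on a tautological line bundle (cf.~\cite{EFW}; \cite{BFPT}). The idea of recording a connection in characteristic $p$ by its class modulo dlog forms is taken from R.~Travkin \cite{Tr}, who applied it to the determinant bundle for a fixed curve. The Wess--Zumino term of \S\,\ref{sWZ} is a form of the familiar link between loop groups and $K_2$ (cf.~\cite{BrDe}).

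We need these constructions over nonreduced logarithmic bases of characteristic $p^N$, so we carry them out from the beginning. The argument is algebraic. Unlike the proof of (\ref{eW}) in \cite{Wak1}, it uses no result from complex Teichm\"uller theory.

\section{Preliminaries}

In this section, we fix notation and prove some lemmas on differential forms.

\subsection{Ground ring and curves}
We keep $k$, $N$, $R$ and $(g,r)$ as in the Introduction. For a base $S$, let $\pi:X\to S$ be the curve, let $\sigma_1,\dots,\sigma_r$ be the marked sections, and let $D$ be their sum. We give $S$ and $X$ the log structures pulled back from $\Mbar_{g,r}$ and from its universal curve (cf.~\cite{Kato}). The symbols $\Omega^\bullet_S$ and $\Omega^\bullet_X$ denote the logarithmic de Rham complexes over $R$. There is a locally split exact sequence
\begin{equation}\label{eKS}
0\to\pi^*\Omega_S\to\Omega_X\to\Omega_{X/S}\to0 ,
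\end{equation}
where $\Omega_{X/S}$ is the dualizing sheaf twisted by $D$. A \emph{splitting} is a linear section $\ell:\Omega_{X/S}\to\Omega_X$ of it. A \emph{flat bundle} is a vector bundle $V$ on $X$ with a connection $\nabla:V\to\Omega_{X/S}\otimes V$.

The \'etale sheaf $\mcL_S$ consists of closed forms. It is a $\mbZ/p^N$-module, so it is stable under division by $2$.

\subsection{Artinian bases}
A base is \emph{Artinian} if it is the spectrum of an Artinian local ring. The residue field is then $k$.

\begin{lemma}\label{lAR}
Let $(\mcO,\mfm)$ be the local ring at a closed point of a scheme of finite type over $R$. Let $\mathbb{D}:F\to F'$ be an $R$-linear map of finite $\mcO$-modules that commutes with multiplication by $p^N$-th powers. Then there is an integer $m$ such that $\mathbb{D}v\in\mfm^mF'$ implies $v\in\mr{Ker}(\mathbb{D})+\mfm F$.
\end{lemma}

\begin{proof}
Take the $R$-algebra generated by the $p^N$-th powers of a set of affine coordinates, and let $(\mcO_0,\mfm_0)$ be its localization at the given point. Then $\mcO_0$ is noetherian, $\mcO$ is finite over $\mcO_0$, and $\mathbb{D}$ is $\mcO_0$-linear. By the Artin--Rees lemma, $\mathbb{D}(F)\cap\mfm_0^jF'\subseteq\mathbb{D}(\mfm_0F)$ for some $j$. Choose $m$ with $\mfm^m\subseteq\mfm_0^j\mcO$.
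\end{proof}

\begin{lemma}\label{lTest}
A $1$-form $\alpha$ on a base $S$ is a dlog form if its pull-back to every Artinian base over $S$ is one.
\end{lemma}

\begin{proof}
Let $(\mcO,\mfm)$ be the local ring at a closed point. After \'etale localization, $M_S^{\mr{gp}}$ is generated there by the units and finitely many sections $s_i$. The hypothesis for $\mcO/\mfm^{m+1}$ gives a unit $u_m\in\mcO$ and elements $n_{i,m}\in\mbZ/p^N$ with
\[
\alpha\equiv\dlog u_m+\sum_in_{i,m}\dlog s_i\pmod{\mfm^m\Omega_S}.
\]
Some tuple $(n_{i,m})_i$ occurs for infinitely many $m$. Subtracting the corresponding dlog form, we may assume that this tuple is zero. Lemma \ref{lAR}, applied to $\mathbb{D}u=du-u\alpha$, now gives a unit $u$ with $du=u\alpha$.
\end{proof}

In the same way, Krull's theorem shows that a differential form on $S$ vanishes if it vanishes on all Artinian bases over $S$.

\subsection{Residues}\label{sRes}
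Let $S=\mr{Spec}(A)$ be Artinian. Write $K$ for the total ring of fractions of $X$. For a closed point $x$, write $\hO_x$ for the completed local ring and $K_x$ for its total ring of fractions. At a smooth point, $\hO_x=A[[t]]$ and $K_x=A((t))$; at a marked point we take $t$ to be an equation of the marked section. At a node,
\[
\hO_x=A[[t,t']]/(tt'-s),\qquad K_x=A((t))\times A((t')),
\]
and $\dlog t+\dlog t'=\dlog s\in\mcL_A$. The factors of $K_x$ are called \emph{branches}. Each of the rings $L=K,\hO_x,K_x$ is a finite product of local rings and carries the complex $\Omega^\bullet_L:=\Omega^\bullet_X\otimes L$.

On a branch $A((t))$, a form of degree $j+1$ is uniquely a sum $\sum_i t^i(\eta_i+\alpha_i\wedge\dlog t)$ with $\eta_i\in\Omega_A^{j+1}$ and $\alpha_i\in\Omega_A^j$. Its \emph{residue} is $\alpha_0$. Summing over the branches at $x$ gives $\Res_x:\Omega^{j+1}_{K_x}\to\Omega_A^j$. This map is the projection to $\Omega^j_A\otimes\Omega_{X/S}\otimes K_x$ followed by the usual residue. Hence it has the following standard properties.
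\begin{itemize}
\item[(R1)] The residue on a branch commutes with $d$ and kills $\Omega_A^{j+1}\otimes A((t))$.
\item[(R2)] If $x$ is not marked, $\Res_x$ kills $\Omega^\bullet_{\hO_x}$. If $x$ is marked, it kills $t\,\Omega^\bullet_{\hO_x}$.
\item[(R3)] If $\eta\in\Omega_K^\bullet$, then $\sum_x\Res_x\eta=0$.
\end{itemize}

Let $\Lambda_L\subseteq\Omega^2_L$ be the subgroup generated by the forms $\dlog u\wedge\dlog v$ with $u,v\in L^\times$. The next lemma is the differential form of the Contou-Carr\`ere symbol (cf.~\cite{CC}).

\begin{lemma}\label{lCC}
The residue on a branch maps $\Lambda_{A((t))}$ into $\dlog(A^\times)$.
\end{lemma}

\begin{proof}
Every unit of $A((t))$ has the form $a_0t^m\prod_{i\ne0}(1-a_it^i)$. Here $a_0\in A^\times$, and the $a_i$ with $i<0$ are nilpotent and almost all zero. The pairing $\Res(\dlog u\wedge\dlog v)$ is bimultiplicative, and factors with large $i$ do not contribute. So it is enough to pair the factors.

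The pair $(a_0,t)$ gives $\dlog a_0$. For $i\ne0$,
\[
\dlog(1-at^i)=-\sum_{m\ge1}a^{m-1}t^{im}(da+ia\dlog t).
\]
Thus the only other pairs that can contribute are, up to order, $(1-at^i,1-bt^{-j})$ with $i,j>0$. Put $e=\gcd(i,j)$ and $c=a^{j/e}b^{i/e}$. The residue is then
\[
-\sum_{im=jl}a^{m-1}b^{l-1}(jb\,da+ia\,db)=-e\sum_{\nu\ge1}c^{\nu-1}dc=\dlog (1-c)^e .\qedhere
\]
\end{proof}

For any base $S$, the extension class of (\ref{eKS}) and Serre duality define a map
\[
\lambda:\pi_*(\Omega_{X/S}^{\otimes2}(-D))\to\Omega_S .
\]
It is an isomorphism when $S$ is \'etale over $\Mbar_{g,r}$. A section $q$ of the source is thus an $S$-point of $T^\vee\Mbar_{g,r}$, and $\lambda(q)$ is the pull-back of the Liouville form. On an Artinian base, choose splittings $\ell$ over $K$ and $\ell_x$ over $\hO_x$, and a generator $\epsilon$ of $\Omega_{X/S}\otimes K$. Then
\begin{equation}\label{eLiou}
\lambda(Q\epsilon^{2})=\sum_x\Res_x\bigl(Q\cdot(\ell-\ell_x)(\epsilon)\wedge\ell(\epsilon)\bigr).
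\end{equation}
This formula fixes our sign for the Kodaira--Spencer map.

\subsection{The Wess--Zumino term}\label{sWZ}
Let $L$ be one of the rings of \S\,\ref{sRes}. For invertible matrices $\gamma,\gamma'$ over $L$, put
\[
c(\gamma,\gamma'):=\tr(\gamma^{-1}d\gamma\wedge d\gamma'\,\gamma'^{-1}).
\]
Expanding by the Leibniz rule shows that $c$ is a $2$-cocycle on $\mr{GL}(L)=\bigcup_n\mr{GL}_n(L)$.

\begin{lemma}\label{lWZ}
There is a unique map $\beta:\mr{GL}(L)\to\Omega^2_L/\Lambda_L$ that vanishes on elementary and diagonal matrices and satisfies
\begin{equation}\label{ePW}
\beta(\gamma\gamma')=\beta(\gamma)+\beta(\gamma')+c(\gamma,\gamma').
\end{equation}
It vanishes on triangular matrices. On a block triangular matrix it is the sum of its values on the diagonal blocks. If $\gamma$ comes from $\mr{GL}(L')$ for a local ring $L'\to L$, then $\beta(\gamma)$ is represented by a sum of forms $a\,db\wedge db'$ with $a,b,b'\in L'$.
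\end{lemma}

\begin{proof}
We may assume that $L$ is local. Over a local ring, elementary and diagonal matrices generate $\mr{GL}$. This gives uniqueness and the last assertion.

Let $\widehat{\mr{GL}}$ be the central extension of $\mr{GL}(L)$ by $\Omega^2_L/\Lambda_L$ defined by $c$. We need a homomorphic section of it. Suppose that $\gamma$ and $\gamma'$ are upper triangular for one and the same ordering of the basis. Then $c(\gamma,\gamma')=\sum_i\dlog\gamma_{ii}\wedge\dlog\gamma'_{ii}$ lies in $\Lambda_L$. So $\gamma\mapsto(\gamma,0)$ is a homomorphism on each of these triangular groups.

Each Steinberg relation takes place inside one such group. Hence $x_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism $\mr{St}(L)\to\widehat{\mr{GL}}$. For a commutative local ring, the kernel $K_2(L)$ of $\mr{St}(L)\to\mr{SL}(L)$ is generated by Steinberg symbols (cf.~\cite{DS}; \cite[Ch.~III, \S\,5]{Wei}). A Steinberg symbol is a commutator of lifts of two diagonal matrices. Its image in $\widehat{\mr{GL}}$ can be computed with the lifts $(\gamma,0)$, which commute. So we obtain a section over $\mr{SL}(L)$.

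This section is equivariant under conjugation by $(\diag(u,1,\dots),0)$, as one checks on elementary matrices inside a triangular group. It therefore extends to $\mr{GL}(L)=\mr{SL}(L)\rtimes L^\times$. The resulting map $\beta$ satisfies (\ref{ePW}) and vanishes on $\diag(u,1,\dots)$. Since $c$ vanishes when one argument is constant, $\beta$ is invariant under conjugation by permutation matrices. Hence it vanishes on all diagonal matrices.

For block triangular $\gamma$ and $\gamma'$, the form $c(\gamma,\gamma')$ is the sum of the forms attached to the diagonal blocks. The remaining assertions follow from this by factorization.
\end{proof}

\section{The Chern--Simons Class of a Flat Bundle}

In this section, $S=\mr{Spec}(A)$ is an Artinian base and $(V,\nabla)$ is a flat bundle of rank $n$ on $X/S$. We attach to it an element of $\Omega_A/\mcL_A$ and compute its differential.

\subsection{}
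A \emph{framed lift} over $L$ is a pair $P=(e,a)$. Here $e$ is a basis of $V\otimes L$, and $a\in M_n(\Omega^1_L)$ maps to the matrix of $\nabla$ in the basis $e$. It defines an absolute connection $\nabla_P$ on $V\otimes L$, with curvature $F_P=da+a\wedge a$. In the basis $e\gamma$, the matrix of $\nabla_P$ is $a^\gamma:=\gamma^{-1}a\gamma+\gamma^{-1}d\gamma$.

For two framed lifts $P=(e,a)$ and $P'=(e\gamma,a')$, the difference $\nabla_{P'}-\nabla_P$ lies in $\Omega_A\otimes\mr{End}(V\otimes L)$. We put
\begin{equation}\label{eDefW}
W(P,P'):=\tr(a\wedge d\gamma\,\gamma^{-1})+\beta(\gamma)-\tr(a^\gamma\wedge a')\ \in\Omega_L^2/\Lambda_L .
\end{equation}
By Lemma \ref{lCC}, its residue on a branch is a well-defined element of $\Omega_A/\mcL_A$.

\begin{lemma}\label{lCoc}
On each branch, $\Res W(P,P'')=\Res W(P,P')+\Res W(P',P'')$.
\end{lemma}

\begin{proof}
Put $w(a,\gamma):=\tr(a\wedge d\gamma\,\gamma^{-1})+\beta(\gamma)$. By (\ref{ePW}) we have $w(a,\gamma\gamma')=w(a,\gamma)+w(a^\gamma,\gamma')$. Write $P''=(e\gamma\gamma',a'')$, and set
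\[
\xi=a'-a^\gamma,\quad \eta=d\gamma'\,\gamma'^{-1},\quad b=a^{\gamma\gamma'},\quad b'=(a')^{\gamma'} .
\]
Then
\begin{align*}
w(a,\gamma)+w(a',\gamma')&=w(a,\gamma\gamma')+\tr(\xi\wedge\eta),\\
\tr(a^\gamma\wedge a')&=\tr(b\wedge b')+\tr(\xi\wedge\eta).
\end{align*}
It follows that
\[
W(P,P')+W(P',P'')-W(P,P'')=-\tr\bigl((b'-b)\wedge(a''-b')\bigr).
\]
The right-hand side lies in $\Omega_A^2\otimes A((t))$, so its residue is zero by (R1).
\end{proof}

\subsection{}
We say that $V$ has \emph{integral residues} if the residue of $\nabla$ on each $\sigma_i^*V$ is diagonalizable with eigenvalues in the image of $\mbZ$. We assume this for the rest of the section.

A framed lift $(e,a)$ over $\hO_x$ at a marked point is \emph{admissible} if
\[
a\equiv\mu\dlog t\pmod{t\,\Omega^1_{\hO_x}}
\]
for some equation $t$ of the marked section and some $\mu\in M_n(R)$ that is conjugate over $R$ to a diagonal integer matrix. Such lifts exist. At an unmarked point, every framed lift over $\hO_x$ is called admissible.

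\begin{lemma}\label{lAdm}
If $P$ and $P'$ are admissible at $x$, then $\Res_xW(P,P')=0$ in $\Omega_A/\mcL_A$.
\end{lemma}

\begin{proof}
The class $W(P,P')$ has a representative over $\hO_x$. So (R2) settles the case where $x$ is not marked.

Let $x$ be marked. Let $(\mu,t)$ and $(\mu',ut)$ be the data of $P$ and $P'$, and let $z\in\mr{GL}_n(A)$ and $u_0\in A^\times$ be the values of $\gamma$ and $u$ at $t=0$. Then $\mu'=z^{-1}\mu z$. Since $dt=t\dlog t$, we have $d\gamma\equiv dz$ modulo $t$. For the same reason, the representative of $\beta(\gamma)$ given by Lemma \ref{lWZ} has residue zero. Substituting in (\ref{eDefW}), we find
\[
\Res_xW(P,P')=\tr(\mu^2)\dlog u_0-2\tr(\mu'z^{-1}dz).
\]
The first term is a dlog form, because $\tr(\mu^2)$ is an integer.

The second term does not change if we alter the two bases by constant matrices. So we may assume that $\mu$ and $\mu'$ are diagonal integer matrices and, after a permutation, that all $z_{ii}$ are units. From $(\mu_{ii}-\mu'_{jj})z_{ij}=0$ we get $\mu=\mu'$ in $M_n(A)$, and $z$ commutes with $\mu$. The same relation shows that row reduction writes $z$ as a product of elementary, permutation and diagonal matrices, each commuting with $\mu$. The map $z\mapsto\tr(\mu z^{-1}dz)$ is a homomorphism on the centralizer of $\mu$. It vanishes on the first two kinds of matrix and takes values in $\mcL_A$ on the third.
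\end{proof}

\begin{prop}\label{pDef}
Choose a framed lift $P$ over $K$ and an admissible framed lift $P_x$ at each closed point $x$. Then
\[
\vartheta(V):=\frac12\sum_x\Res_xW(P_x,P)\ \in\Omega_A/\mcL_A
\]
is a finite sum. It is independent of the choices and compatible with Artinian base change. If $N=1$ and $V_1\subseteq V$ is a horizontal subbundle, then $\vartheta(V)=\vartheta(V_1)+\vartheta(V/V_1)$.
\end{prop}

\begin{proof}
The lift $P$ is defined on a dense open subset of $X$, and the unmarked points of this subset contribute zero by Lemma \ref{lAdm}. Independence of the $P_x$ follows from Lemmas \ref{lCoc} and \ref{lAdm}. Independence of $P$ follows from Lemma \ref{lCoc} and (R3), applied to a representative of $W(P,P')$ over $K$. Compatibility with base change is clear from the formula.

For the last assertion, choose all bases adapted to $V_1$ and all lifts block triangular. This can be done admissibly at a marked point: for $N=1$ the eigenprojectors of the residue are polynomials in the residue, so they preserve $\sigma_i^*V_1$. Every term of (\ref{eDefW}) is then the sum of the contributions of the two diagonal blocks.
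\end{proof}

\subsection{}\label{sGold}
Choose the lifts so that $P_x=P$ for almost all $x$, and put $\xi_x:=\nabla_P-\nabla_{P_x}$. We define
\begin{equation}\label{eGold}
\omega(V):=-\frac12\sum_x\Res_x\tr\bigl(\xi_x\wedge(F_P+F_{P_x})\bigr)\ \in\Omega_A^2 .
\end{equation}

This is Goldman's form written with residues. Indeed, let $\partial$ be a logarithmic derivation of the base. Write $\xi_x(\partial)$ for the contraction of $\xi_x$. Write $b(\partial)$ and $b_x(\partial)$ for the contractions of the components of $-F_P$ and $-F_{P_x}$ in $\Omega_A\otimes\Omega_{X/S}\otimes\mr{End}(V)$. Then $b(\partial)-b_x(\partial)=\nabla\xi_x(\partial)$, and $b_x(\partial)$ has no pole at a marked point $x$. So these data form a \v{C}ech $1$-cocycle of the complex
\[
\mathcal{E}nd(V)(-D)\xrightarrow{\ \nabla\ }\Omega_{X/S}\otimes\mathcal{E}nd(V)(-D).
\]
It represents the deformation of $(V,\nabla)$ along $\partial$. Because the residue of $d\tr(\xi_x(\partial)\xi_x(\partial'))$ vanishes, (\ref{eGold}) gives
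\[
\omega(V)(\partial,\partial')=\sum_x\Res_x\tr\bigl(\xi_x(\partial)\,b(\partial')-b_x(\partial)\,\xi_x(\partial')\bigr).
\]
This is the cup product of the two deformation classes, followed by the trace.

\begin{prop}\label{pCurv}
We have $d\vartheta(V)=\omega(V)$. In particular, $\omega(V)$ is independent of the choices.
\end{prop}

\begin{proof}
For a matrix $a$ of $1$-forms, let $\tau(a)$ be the sum of the terms $a_{ij}\wedge a_{jl}\wedge a_{li}$ over the cyclic classes of triples $(i,j,l)$. Thus $3\tau(a)=\tr(a^3)$. Put $\CS(a):=\tr(a\wedge da)+2\tau(a)$. The standard transgression formulas are
\begin{align}
\CS(a^\gamma)&=\CS(a)+d\tr(a\wedge d\gamma\,\gamma^{-1})-\tau(\gamma^{-1}d\gamma),\label{eT1}\\
\CS(a')&=\CS(a)+\tr(\xi\wedge(F+F'))-\tau(\xi)-d\tr(a\wedge a').\label{eT2}
\end{align}
Here $\xi=a'-a$, and $F,F'$ are the curvatures of $a,a'$. These are polynomial identities with integer coefficients, so they also hold when $p=3$.

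We have $\CS(\gamma^{-1}d\gamma)=-\tau(\gamma^{-1}d\gamma)$. So (\ref{eT1}) shows that $\gamma\mapsto-\tau(\gamma^{-1}d\gamma)$ satisfies the differential of (\ref{ePW}). This map also vanishes on elementary and diagonal matrices. Hence $d\beta(\gamma)=-\tau(\gamma^{-1}d\gamma)$. With $P=(e,a)$ and $P_x=(e_x,a_x)$, formulas (\ref{eT1}) and (\ref{eT2}) now give
\[
dW(P_x,P)=\CS(a)-\CS(a_x)-\tr\bigl(\xi_x\wedge(F_P+F_{P_x})\bigr)+\tau(\xi_x).
\]
Take residues and sum over $x$. The first term contributes zero by (R3), and the last by (R1). The second contributes zero by (R2), since at a marked point $a_x\equiv\mu\dlog t$ and $da_x\equiv0$ modulo $t$.
\end{proof}

\section{Opers}

In this section, we extend the class $\vartheta$ to opers over an arbitrary base and determine how it depends on the oper.

\subsection{}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, and let $U$ be the unipotent radical of $B$. Their Lie algebras are $\mft$, $\mfb$, $\mfg$ and $\mfn$. Let $\mfg=\bigoplus_j\mfg_j$ be the grading by height. Let $U_2\subseteq U$ be generated by the root subgroups of height at least $2$, so that $U/U_2=\mfg_1$. Let $f\in\mfg_{-1}$ be the sum of the negative simple root vectors.

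The determinant of the Cartan matrix is at most $h$, hence prime to $p$. So $\ad f:\mfg_1\to\mft$ is an isomorphism. As in \cite{Wak1}, we put $\kappa(Y,Y'):=\frac14\tr(\ad Y\ad Y')$. Note that $\kappa(\mfg_i,\mfg_j)=0$ unless $i+j=0$.

A \emph{$G$-oper} $\mcE$ on $X/S$ is a $B$-torsor $\mcE_B$ together with a connection $\nabla$, relative to $S$, on the induced $G$-torsor, subject to the following condition (cf.~\cite{BD}; \cite{Wak3}). For each local generator $\epsilon$ of $\Omega_{X/S}$, there are local sections of $\mcE_B$ in which $\nabla=d+Y\epsilon$ with $Y\in f+\mfb$. We call such a section an \emph{$\epsilon$-normal frame} if $Y\in f+\mfn$. We write $\ad(\mcE)$ for the adjoint flat bundle.

\begin{lemma}\label{lNorm}
The $\epsilon$-normal frames form a $U_2$-torsor. If $e_1$ is $\epsilon_1$-normal and $e=e_1\gamma$ is $\epsilon$-normal, then the class of $\gamma$ in $B/U_2$ depends only on $\epsilon_1$ and $\epsilon$, and not on the oper.
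\end{lemma}

\begin{proof}
Two frames $e_1$ and $e=e_1\gamma$ are related by
\begin{equation}\label{eGauge}
Y\epsilon=\Ad(\gamma^{-1})Y_1\epsilon_1+\theta,\qquad\theta:=\gamma^{-1}d_{X/S}\gamma .
\end{equation}
Write $\gamma=\gamma_T\gamma_U$, and let $\nu\in\mfg_1$ be the class of $\gamma_U$. In height $-1$, (\ref{eGauge}) says that $\alpha(\gamma_T)=\epsilon/\epsilon_1$ for every simple root $\alpha$. This determines $\gamma_T$, because $G$ is adjoint. In height $0$ it says that
\[
Y^{(0)}\epsilon=Y_1^{(0)}\epsilon_1+[f,\nu]\,\epsilon+\gamma_T^{-1}d_{X/S}\gamma_T .
\]
Exactly one $\nu$ gives $Y^{(0)}=0$. If $Y_1^{(0)}=0$, this $\nu$ depends only on $\epsilon_1$ and $\epsilon$.
\end{proof}

Since $U_2$ is split unipotent, an $\epsilon$-normal frame exists on every affine scheme on which $\epsilon$ is defined.

\subsection{}\label{sRad}
By \emph{radii} we mean a tuple $\rho=(\rho_i)_{i=1}^r$ of elements of $X_*(T)\otimes\mbZ/p^N\subseteq\mft$ such that $\alpha(\rho_i)$ is a unit for every root $\alpha$. An oper is \emph{of radii $\rho$} if, \'etale locally on $S$, its residue at $\sigma_i$ is $f+\rho_i$ in some frame of $\sigma_i^*\mcE_B$. For $\mr{PGL}_2$ these are the radii considered in \cite{Wak4}. For $r=0$ there is no condition.

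Fix a $U(R)$-conjugate $\mu_i\in f+\mfn$ of $f+\rho_i$. The element $f+\rho_i$ is conjugate to $\rho_i$ under the opposite unipotent group, because $\ad\rho_i$ is invertible on the negative root spaces. Hence $\ad\mu_i$ is conjugate over $R$ to a diagonal integer matrix, and $\ad(\mcE)$ has integral residues.

In a $(\dlog t)$-normal frame, the residue at $\sigma_i$ lies in $f+\mfn$ and is $B$-conjugate to $\mu_i$. By the computation in Lemma \ref{lNorm}, it is then $U_2$-conjugate to $\mu_i$. So \'etale locally on $S$ there is a $(\dlog t)$-normal frame in which the residue equals $\mu_i$. At marked points we always use such frames, together with the splitting $\ell(\dlog t)=\dlog t$.

A generator $\epsilon$, a splitting $\ell$ and an $\epsilon$-normal frame define a framed lift of $\ad(\mcE)$, with matrix $\ad(Y)\,\ell(\epsilon)$. We call it a \emph{normal lift}. With the choices just made, normal lifts are admissible. Order a Chevalley basis of $\mfg$ by height. Then the transition matrices between normal lifts are triangular, and the term $\beta$ in (\ref{eDefW}) vanishes.

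\begin{prop}\label{pGlob}
Let $\mcE$ be a $G$-oper of radii $\rho$ over any base $S$. There are unique sections
\[
\vartheta(\mcE)\in\Gamma(S,\Omega_S/\mcL_S),\qquad\omega(\mcE)\in\Gamma(S,\Omega_S^2)
\]
whose pull-backs to every Artinian base over $S$ are $\frac14\vartheta(\ad(\mcE))$ and $\frac14\omega(\ad(\mcE))$. They commute with base change, and $d\vartheta(\mcE)=\omega(\mcE)$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{lTest} and the remark after it. So we may construct the sections \'etale locally near a closed point, with $S$ affine.

Write $\Omega_{X/S}$ as a ratio of two sufficiently ample line bundles. On the closed fibre, choose sections of these bundles whose zeros are simple, distinct, and away from the nodes and marked points, and lift these sections. After \'etale localization we obtain disjoint sections $z_j$ of the smooth locus, including the marked ones, whose complement $X^\circ$ is affine. We also obtain a generator $\epsilon$ of $\Omega_{X/S}$ on $X^\circ$.

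Choose a normal lift $P$ on $X^\circ$, and normal lifts $P_j$ on the formal neighbourhoods $\mcO_S[[t_j]]$ of the $z_j$. Formula (\ref{eDefW}), without the term $\beta$, defines $2$-forms $W(P_j,P)$ over $\mcO_S((t_j))$. Consider the $1$-form $\frac18\sum_j\Res W(P_j,P)$ on $S$. On each Artinian base over $S$ it represents $\frac14\vartheta(\ad(\mcE))$, because we may take $P_x=P$ for $x\in X^\circ$. One quarter of formula (\ref{eGold}) defines $\omega(\mcE)$ in the same way. The last assertions can be checked on Artinian bases, where they follow from Propositions \ref{pDef} and \ref{pCurv}.
\end{proof}

By \S\,\ref{sGold}, $\omega(\mcE)$ is the cup product pairing on deformation classes formed with $\kappa$. For $G=\mr{PGL}_2$ and $r=0$, this is the definition of $\omega^{\mr{PGL}}$ in \cite[\S\,4.1]{Wak1}.

\subsection{}
In an $\epsilon$-normal frame, put $u:=\frac12\kappa(Y,Y)=\kappa(f,Y)$. Equation (\ref{eGauge}) gives
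\[
2u_1\epsilon_1^2=2u\,\epsilon^2-2\kappa(f,\theta)\,\epsilon+\kappa(\theta,\theta).
\]
The last two terms depend only on the class of $\gamma$ in $B/U_2$. Let $\mcE$ and $\mcE_0$ be two opers of radii $\rho$, with functions $u$ and $u_0$. By Lemma \ref{lNorm}, the expression $(u-u_0)\epsilon^2$ is independent of $\epsilon$ and of the frames. At $\sigma_i$, both $u$ and $u_0$ take the value $\frac12\kappa(\rho_i,\rho_i)$. We obtain
\[
q(\mcE,\mcE_0):=(u-u_0)\,\epsilon^2\ \in\Gamma(X,\Omega_{X/S}^{\otimes2}(-D)).
\]

For $G=\mr{PGL}_2$ the group $U_2$ is trivial, and an oper is determined by its functions $u$. The opers of radii $\rho$ then form a torsor under the sheaf $\Omega_{X/S}^{\otimes2}(-D)$, whose first direct image vanishes. So $q$ makes $\mfS^\rho_{g,r}$ a torsor under $T^\vee\Mbar_{g,r}$. This is the usual affine structure (cf.~\cite{Mzk1}), normalized by $\kappa$ as in \cite{Wak1}.

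\begin{prop}\label{pTrans}
For any two $G$-opers $\mcE$ and $\mcE_0$ of radii $\rho$ over any base $S$,
\[
\vartheta(\mcE)-\vartheta(\mcE_0)=\lambda(q(\mcE,\mcE_0))\bmod\mcL_S .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lTest}, we may assume that $S$ is Artinian. Choose a generator and a splitting $(\epsilon,\ell)$ over $K$, and $(\epsilon_x,\ell_x)$ over each $\hO_x$. We use the same choices for both opers. Let $P=(e,a)$ and $P_x=(e_x,a_x)$ be corresponding normal lifts for $\mcE$, with $e=e_x\gamma$. We regard $a$ and $a_x$ as $\mfg$-valued forms.

Applying $\ell_x$ to (\ref{eGauge}) gives $a_x^\gamma=Y\ell_x(\epsilon)+\gamma^{-1}d\gamma-\ell_x(\theta)$. Since $\kappa(\mfn,\mfb)=0$, we get
\begin{align*}
\tfrac14W(P_x,P)={}&\ell_x(\epsilon_x)\wedge\kappa(f,d\gamma\,\gamma^{-1})
-\kappa\bigl(f,\gamma^{-1}d\gamma-\ell_x(\theta)\bigr)\wedge\ell(\epsilon)\\
&-2u\,\ell_x(\epsilon)\wedge\ell(\epsilon).
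\end{align*}
The two terms on the first line depend only on the class of $\gamma$ in $B/U_2$. By Lemma \ref{lNorm}, they are the same for $\mcE$ and $\mcE_0$. Therefore
\[
\vartheta(\mcE)-\vartheta(\mcE_0)=\sum_x\Res_x\bigl((u-u_0)\,(\ell-\ell_x)(\epsilon)\wedge\ell(\epsilon)\bigr),
\]
and we conclude by (\ref{eLiou}).
\end{proof}

\section{Dormant Opers}

In this section, we recall dormancy and prove that the Chern--Simons class of a dormant flat bundle vanishes.

\subsection{}
We use a definition by local normal forms, which makes sense for every $N$.

\begin{defi}\label{dDorm}
A flat bundle $(V,\nabla)$ on $X/S$ is \emph{dormant} if, over the completed local ring at each closed point $x$ of $X$, it has a basis in which
\begin{itemize}
\item $\nabla=d$, if $x$ is a smooth unmarked point;
\item $\nabla=d+\delta\dlog t$ for a diagonal integer matrix $\delta$, if $x$ is a marked point or a node.
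\end{itemize}
Here $t$ is an equation of the marked section or one of the two coordinates at the node. A $G$-oper $\mcE$ is \emph{dormant} if $\ad(\mcE)$ is dormant.
\end{defi}

Dormancy is preserved by base change. For $N>1$ the definition covers the dormant flat bundles of \cite{Wak4} on smooth unpointed curves, which are locally trivial. At marked points it is the normal form of \cite[Theorem A]{Wak4}, and at nodes we adopt the same normal form. For $N=1$ it is the usual notion, by the following lemma.

\begin{lemma}\label{lP}
If $N=1$, a flat bundle is dormant if and only if its $p$-curvature vanishes.
\end{lemma}

\begin{proof}
The local models have zero $p$-curvature. Conversely, suppose that the $p$-curvature vanishes. At a smooth unmarked point, Cartier's theorem gives a horizontal basis (cf.~\cite[Theorem 5.1]{Katz}). At a marked point or a node, the derivation $\partial$ dual to $\dlog t$ satisfies $\partial^{[p]}=\partial$. So $\nabla_\partial^p=\nabla_\partial$, and the completed stalk of $V$ is the direct sum of the eigenspaces of $\nabla_\partial$ with eigenvalues in $\mathbb{F}_p$. Eigenvectors therefore span the fibre at $x$, and we can choose a basis among them.
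\end{proof}

\subsection{}
The following proposition is the only place where dormancy enters the proof of Theorem \ref{tA}.

\begin{prop}\label{pVan}
If $S=\mr{Spec}(A)$ is Artinian and $V$ is dormant, then $\vartheta(V)=0$.
\end{prop}

\begin{proof}
Choose a smooth unmarked point on each irreducible component of $X$. Apply Lemma \ref{lAR} to $\nabla$ at these points, starting from close approximations to a formal horizontal basis. This gives a horizontal basis $e$ of $V$ over $K$. We take $P=(e,0)$. At each closed point $x$, let $e_x$ be a basis as in Definition \ref{dDorm}. We take $P_x=(e_x,0)$ or $P_x=(e_x,\delta\dlog t)$, as the case may be. These lifts are admissible.

First let $Q=(e',0)$ be a framed lift on a branch $A((t))$, with $e'$ horizontal. We claim that $\Res W(Q,P)=0$. Write $e=e'\gamma$, so that $W(Q,P)=\beta(\gamma)$. The entries of $\gamma$ and $\gamma^{-1}$ lie in the ring
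\[
L':=\{\,b\in A((t))\mid db\in\Omega_A\otimes A((t))\,\}.
\]
This ring is local, because it contains the inverse of each of its elements that is a unit in the local ring $A((t))$. By Lemma \ref{lWZ}, $\beta(\gamma)$ has a representative in $\Omega_A^2\otimes A((t))$. The claim follows from (R1).

In particular, the smooth unmarked points contribute zero. By Lemma \ref{lCoc}, it remains to compute $\Res W(P_x,Q)$ for one such $Q$ on each branch at a marked point or a node.

On the branch with coordinate $t$, take $Q=(e_xt^{-\delta},0)$. Then
\[
W(P_x,Q)=-\tr(\delta^2)\dlog t\wedge\dlog t=0 .
\]
On the second branch at a node, with coordinate $t'$, take $Q=(e_xt'^{\,\delta},0)$. Then
\[
W(P_x,Q)=\tr(\delta^2)\dlog t\wedge\dlog t'=\tr(\delta^2)\dlog s\wedge\dlog t' .
\]
Its residue is $\tr(\delta^2)\dlog s$, which lies in $\mcL_A$.
\end{proof}

\section{Proofs of Theorems A and B}

In this section, we deduce the two theorems and show that they are sharp in two respects.

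\subsection{}
We begin with the dormant case.

\begin{proof}[Proof of Theorem \ref{tA}]
By Proposition \ref{pVan}, the class $\vartheta(\mcE_0)$ vanishes on every Artinian base over $S$. By Lemma \ref{lTest}, it vanishes on $S$. Proposition \ref{pTrans} then gives the formula for $\vartheta(\mcE)$. Applying $d$ and using Proposition \ref{pGlob} gives the formula for $\omega(\mcE)$. This proves (i).

For (ii), apply (i) over the base $T^\vee\Mbar_{g,r}\times_{\Mbar_{g,r}}S$. Take for $\mcE$ the translate of $\mcE_0$ by the tautological quadratic differential $q$. This oper is classified by $\Psi$, and $\lambda(q)$ is the Liouville form.
\end{proof}

\subsection{}
We turn to the nilpotent case.

\begin{proof}[Proof of Theorem \ref{tB}]
It suffices to show that $\vartheta(\mcE_0)=0$, since the rest of the preceding proof then applies unchanged. We may assume that $S$ is connected.

Let $\psi$ be the $p$-curvature of $V=\ad(\mcE_0)$. It commutes with the connection (cf.~\cite[\S\,5]{Katz}). So the kernels of its powers form a finite horizontal filtration of $V$, and $\psi$ vanishes on the graded pieces. On the generic fibre of $X/S$, which is a smooth curve, these kernels are subbundles. Hence they are subbundles over a dense open subset $S'\subseteq S$.

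Over $S'$ the graded pieces are dormant, by Lemma \ref{lP}. By Propositions \ref{pDef} and \ref{pVan}, the class $\vartheta(\mcE_0)$ vanishes on every Artinian base over $S'$. By Lemma \ref{lTest}, it vanishes on $S'$.

By Cartier's theorem, a $1$-form $\alpha$ on a smooth $k$-scheme is a dlog form if and only if it is closed and
\begin{equation}\label{eCar}
\alpha(\partial)^p+\partial^{p-1}(\alpha(\partial))=\alpha(\partial^{[p]})
\end{equation}
for all local vector fields $\partial$. Both conditions can be checked on a dense open subset. So every local representative of $\vartheta(\mcE_0)$ is a dlog form.
\end{proof}

\begin{rema}\label{rSharp}
Take $N=1$, $r=0$ and $G=\mr{PGL}_2$.

(i) Theorem \ref{tA} cannot be strengthened by finding one primitive of $\omega^{\mr{PGL}}$ that every $\Psi$ carries to $\lambda$, even modulo locally exact forms. For $g=2$ and $p\ge5$, a general curve has $(p^3-p)/24>1$ dormant indigenous bundles (cf.~\cite[Ch.~V, Corollary 3.7]{Mzk2}). So there are two distinct ones over some base $S$ \'etale over $\mfM_2$. The two maps $\Psi$ differ by translation by a nonzero form $\alpha$, which changes $\lambda$ into $\lambda+\alpha$. By Theorem \ref{tA}, $\alpha$ is a dlog form. It is not locally exact, because the Cartier operator fixes dlog forms and kills exact ones.

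(ii) Theorem \ref{tB}, unlike Theorem \ref{tA}, fails over nonreduced bases. Let $S$ be the first infinitesimal neighbourhood of a dormant point of $\mfS_g$. The $p$-curvature of the universal oper over $S$ has entries in a square-zero ideal, so it is nilpotent and has zero determinant. But $\omega^{\mr{PGL}}$ is nondegenerate, so its restriction to $S$ is not zero.
\end{rema}

\section{Appendix: Application of Theorem A}

In this section, $N=1$ and $G=\mr{PGL}_2$. We write $\mfS$ for the restriction of $\mfS^\rho_{g,r}$ to the stack $\mfM_{g,r}$ of smooth curves.

\subsection{}
A \emph{Frobenius-constant quantization} of a symplectic variety $Z$ consists of two data (cf.~\cite{BeKa1}; \cite{BeKa2}). The first is a sheaf of flat, $\hbar$-adically complete $k[[\hbar]]$-algebras that deforms $\mcO_Z$ in the direction of the Poisson bracket. The second is an algebra map $\mathsf{s}$ from $\mcO_{Z^{(1)}}$ to its centre that reduces to Frobenius modulo $\hbar$. On a Deligne--Mumford stack, we mean a compatible system of such data on \'etale charts.

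For a smooth affine $k$-scheme $S$, let $\mathcal{D}^\hbar_S$ be the $\hbar$-adically completed algebra of differential operators, with $[\partial,a]=\hbar\,\partial(a)$. By \cite[Proposition 3.5]{BeKa1}, it localizes to a Frobenius-constant quantization of $T^\vee S$, where
\[
\mathsf{s}(a)=a^p,\qquad\mathsf{s}(\partial)=\partial^p-\hbar^{p-1}\partial^{[p]}
\]
for functions $a$ and vector fields $\partial$. The construction commutes with \'etale base change. This is the quantization that \cite{Wak1} transports by $\Psi$ over the ordinary dormant locus. We rescale it by putting
\[
\mathsf{s}'(a):=a^p,\qquad\mathsf{s}'(\partial):=(1-\hbar^{p-1})^{-1}\,\mathsf{s}(\partial).
\]
Then $(\mathcal{D}^\hbar_S,\mathsf{s}')$ is again a Frobenius-constant quantization of $T^\vee S$.

\begin{cor}\label{cQ}
The symplectic stack $(\mfS,\omega^{\mr{PGL}})$ has a canonical Frobenius-constant quantization. For every affine $S$ \'etale over $\mfM_{g,r}$ and every dormant or nilpotent oper of radii $\rho$ over $S$, its pull-back by $\Psi$ is $(\mathcal{D}^\hbar_S,\mathsf{s}')$.
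\end{cor}

\begin{proof}
Call a section $\mcE$ of $\mfS$ over an \'etale chart $S$ \emph{special} if $\vartheta(\mcE)=0$. On such a chart, the map $q\mapsto\lambda(q)$ is an isomorphism. By Proposition \ref{pTrans}, special sections therefore exist locally and form a torsor under $\mcL_S$. By the same proposition, each of them gives a symplectic isomorphism $T^\vee S\xrightarrow{\sim}\mfS\times_{\mfM_{g,r}}S$. Two such isomorphisms differ by translation by a dlog form $\alpha$.

Since $\alpha$ is closed, the rule $a\mapsto a$, $\partial\mapsto\partial+\alpha(\partial)$ defines an automorphism $\mathsf{t}_\alpha$ of $\mathcal{D}^\hbar_S$ that lifts this translation. We have $\mathsf{t}_\alpha\mathsf{t}_{\alpha'}=\mathsf{t}_{\alpha+\alpha'}$. Put $a=\alpha(\partial)$. Jacobson's formula gives
\[
(\partial+a)^p=\partial^p+a^p+\hbar^{p-1}\partial^{p-1}(a).
\]
Together with (\ref{eCar}), this yields
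\[
\mathsf{t}_\alpha(\mathsf{s}(\partial))=\mathsf{s}(\partial)+(1-\hbar^{p-1})\,a^p,
\qquad\text{so}\qquad
\mathsf{t}_\alpha(\mathsf{s}'(\partial))=\mathsf{s}'(\partial+a).
\]
Thus $\mcL_S$ acts on the pair $(\mathcal{D}^\hbar_S,\mathsf{s}')$, and the quantizations attached to the special sections glue to one on $\mfS$. Dormant and nilpotent sections are special by Theorems \ref{tA} and \ref{tB}, which gives the second assertion.
\end{proof}

\end{document}
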